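\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\point}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\Li}{\Lambda_\infty}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\fC}{\mathfrak C}

\title{High-fugacity expansion and crystallization of non-sliding\\ hard-core lattice particles, without a cluster expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jauslin and Lebowitz showed that non-sliding hard-core lattice particles crystallize at large fugacity $z$, and that their pressure and correlation functions have convergent expansions in $1/z$. We give a short, self-contained proof. It rests on one inequality, which bounds the effect on the local density of removing a site from the boundary, and which is proved by induction on the order in $1/z$. No gas of contours and no cluster expansion are used.
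\end{abstract}

\tableofcontents

\section{Introduction}

Particles that do nothing but exclude one another can form a crystal when they are packed densely enough. For hard spheres in the continuum, the evidence for this comes from simulations and experiments. On a lattice, it was established for diamonds by Dobrushin \cite{Do68}, for crosses by Heilmann and Pr\ae stgaard \cite{HP74}, and for hexagons by Baxter \cite{Ba80}. For diamonds, Gaunt and Fisher \cite{GF65} had already computed the first terms of an expansion of the pressure in the inverse fugacity $y=z^{-1}$.

Jauslin and Lebowitz \cite{JL18} gathered these examples into the class of {\it non-sliding} models, for which they proved both crystallization and the convergence of the expansion. Their proof belongs to Pirogov-Sinai theory \cite{PS75,Za84}. Configurations are mapped to nested families of contours, and these are resummed into a gas of contours with modified weights, to which a cluster expansion theorem \cite{BZ00} is applied. The hypothesis of that theorem, a bound on derivatives and a bound on ratios of partition functions are proved together, by induction on the volume.

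The later treatments that we know of enlarge the class of models and keep this machinery. He and Jauslin \cite{HJ24} carry it out for particles that do not tile the lattice. He \cite{He26} verifies a Peierls condition and then invokes Zahradn\'ik's theory \cite{Za84}, as extended to hard cores by Mazel, Stuhl and Suhov \cite{MSS24}.

In this paper we prove the main theorem of \cite{JL18} directly. We look at one defect at a time, and every partition function that appears is a partition function of the particle system. The convergence proof is Section~\ref{sec:induction}. It cites no outside result, has a single smallness condition, and gives one radius of convergence for the correlation functions of all orders. The same estimate yields the extremality of the Gibbs states.

\subsection{Hard-core lattice particle models}

Let $\Li$ be a connected periodic graph in $\mathbb R^d$, $d\geqslant2$: its sites form a discrete set, each site has finitely many neighbors, and the graph is invariant under $d$ independent translations. The graph distance is $\Delta$. For $V\subset\Li$, let $V^c:=\Li\setminus V$, and let $\partial V$ be the set of sites of $V$ that have a neighbor in $V^c$. A {\it domain} is a finite set of sites, possibly empty, whose complement is connected.

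The shape of the particles is a bounded set $\omega\subset\mathbb R^d$. A {\it configuration} is a set $X\subset\Li$ for which the sets $x+\omega$, $x\in X$, are disjoint. The particle at $x$ {\it covers} the sites of its {\it support} $\sigma_x:=(x+\omega)\cap\Li$. As usual, $\sigma_x$ is connected, contains $x$, and has a number $m$ of sites that does not depend on $x$. A site that is not covered is {\it empty}, and a configuration without empty sites is a {\it perfect covering}. The pressure is
\begin{equation}
p(z):=\lim_{\Lambda\to\Li}\frac1{|\Lambda|}\log\Xi_\Lambda(z),\qquad
\Xi_\Lambda(z):=\sum_{\text{configurations }X\subset\Lambda}z^{|X|},
\end{equation}
and the maximal density $\rho_m$ is the limit of $\max_{X\subset\Lambda}|X|/|\Lambda|$. Limits $\Lambda\to\Li$ are taken along domains that eventually contain every finite set. For averages over the volume we also require $|\partial\Lambda|/|\Lambda|\to0$.

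\subsection{High-fugacity expansion}

After the leading power of $z$ is factored out, the logarithm of a partition function is a formal power series in $y$. The problem is to bound its coefficients uniformly in the volume. We will show that removing a site $x$ from the boundary changes the density at a site $u$ by at most $2^{-\Delta(u,x)}$, in a norm that only sees the orders up to $N$. This change is a sum over the defect that passes through $x$. A defect carries at least one factor $y$, so the bound at order $N+1$ needs information only at order $N$. That information is available {\it in all volumes at once}. We may therefore pass to infinite volume in the middle of the induction, where the phases have the same mean density by symmetry. This controls the foreign phases that a defect may enclose, which are the main difficulty of the problem.

Several ingredients are borrowed. The defect set of Section~\ref{sec:geometry} is that of \cite{JL18}, and the parity argument in Lemma~\ref{lem:collar} follows Tim\'ar \cite{Ti13}. Exchanging the phase inside a defect at the price of a surface term is the basic idea of Pirogov-Sinai theory. Replacing cluster expansions by telescoped ratios is an idea of Dobrushin \cite{Do96}, and recursions for densities were used in the single-phase regime by Weitz \cite{We06} and by Michelen and Perkins \cite{MP20}. Surface corrections to the pressure are estimated through the decay of boundary effects in \cite{BKMP04}. Contour partition functions are computed order by order in \cite{HPR18}, where convergence is imported from Pirogov-Sinai theory. Our contribution is the observation that the induction on the order closes on the density inequality alone.

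\subsection{Definitions and results}

A {\it symmetry} is an isometry $I$ of the graph $\Li$ that preserves the model. This means that $I(X)$ is a configuration if and only if $X$ is, and that $\sigma_{I(x)}=J(\sigma_x)$ for all $x$, for some isometry $J$ (usually $J=I$).

\begin{definition}[non-sliding \cite{JL18}]\label{def:sliding}
A model is {\it non-sliding} if it has the following two properties.
\begin{itemize}
\item There are perfect coverings $\cL_1,\dots,\cL_\tau$, with $\tau>1$, such that $\cL_1$ is periodic and each $\cL_\mu$ is the image of $\cL_1$ under a symmetry $I_\mu$.
\item Let $X$ be a finite nonempty configuration for which $\sigma(X):=\bigcup_{x\in X}\sigma_x$ is connected. Let $\mathbb S(X)$ be the set of configurations $X'\supset X$ that cover all sites within distance $1$ of $\sigma(X)$, and all of whose particles cover such a site. Then each $X'\in\mathbb S(X)$ is contained in exactly one $\cL_\mu$.
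\end{itemize}
\end{definition}

For a domain $\Lambda$, the {\it boundary condition} $\nu\in\{1,\dots,\tau\}$ requires that each $x\in\cL_\nu$ with $\Delta(\sigma_x,\Lambda^c)\leqslant1$ be occupied, and that no empty site be adjacent to its support. Let $\Omega_\nu(\Lambda)$ be the set of configurations in $\Li$ that satisfy it. With a site-dependent fugacity, set
\begin{equation}
\Xi^{(\nu)}_\Lambda:=\sum_{X\in\Omega_\nu(\Lambda)}\ \prod_{x\in X\cap\Lambda}z(x),\qquad
\rho^{(\nu)}_{n,\Lambda}(x_1,\dots,x_n):=\left.\frac{\partial^n\log\Xi^{(\nu)}_\Lambda}{\partial\log z(x_1)\cdots\partial\log z(x_n)}\right|_{z(\cdot)\equiv z}.
\end{equation}
The truncated correlation function $\rho^{(\nu)}_n$ is the limit of $\rho^{(\nu)}_{n,\Lambda}$, and the average density $\rho$ is the limit of $|\Lambda|^{-1}\sum_{x\in\Lambda}\rho^{(\nu)}_{1,\Lambda}(x)$.

\point{Remark:} This is the setting of \cite{JL18}, with its tacit conventions spelled out. The proof given there uses the fact that the isometries preserve the model, which is made explicit in \cite{HJ24}. The boundary condition is the one that \cite{JL18} describes in words, and which keeps the contours inside $\Lambda$. (The formula displayed there forbids empty neighbors only for particles located in $\Lambda$. This is the same condition when $\Lambda$ is tiled by $\cL_\nu$.) We do not need to assume that $\Lambda$ is tiled or connected.

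\begin{theorem}[crystallization and high-fugacity expansion \cite{JL18}]\label{thm:main}
For every non-sliding model there is $y_0>0$ such that the following hold for every $\nu$, every $n\geqslant1$ and all sites $x_1,\dots,x_n$.
\begin{enumerate}
\item[(a)] For $0<y<y_0$, the Gibbs measures with boundary condition $\nu$ converge to an extremal Gibbs state, which is invariant under the translations of $\cL_\nu$. These $\tau$ states are distinct.
\item[(b)] The functions $p(z)-\rho_m\log z$ and $\rho^{(\nu)}_n(x_1,\dots,x_n)$ are analytic in $y$ for $|y|<y_0$.
\item[(c)] $\rho_1^{(\nu)}(x)=1+O(y)$ if $x\in\cL_\nu$, and $\rho_1^{(\nu)}(x)=O(y)$ otherwise.
\item[(d)] The functions $p+\rho_m\log(\rho_m-\rho)$ and $\rho^{(\nu)}_n(x_1,\dots,x_n)$ are analytic in $\rho_m-\rho$ in a neighborhood of $0$.
\end{enumerate}
\end{theorem}

Throughout, $C$ denotes a constant that depends only on the model, and may change from one occurrence to the next.

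\section{Geometry of non-sliding models}\label{sec:geometry}

In this section we assign phases to sites, and show that a defect sees only one phase on each of its sides.

\point{1. Phases.} Call a particle $x\in X$ {\it surrounded} if no empty site is adjacent to $\sigma_x$. Its {\it corona} $\{x'\in X:\Delta(\sigma_x,\sigma_{x'})\leqslant1\}$ then belongs to $\mathbb S(\{x\})$, so it lies in exactly one $\cL_\mu$. We say that the sites of $\sigma_x$ have {\it phase} $\mu$. The sites that have no phase form the {\it defect set} $D(X)$. It consists of the empty sites and of the supports adjacent to them.

\begin{lemma}[constancy of the phase]\label{lem:phase}
The phase is constant on every connected set that avoids $D(X)$.
\end{lemma}

\begin{proof}
If $x$ and $x'$ are surrounded and have adjacent supports, then the union of their coronas belongs to $\mathbb S(\{x,x'\})$. Both coronas thus lie in the same $\cL_\mu$.
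\end{proof}

In particular the $\cL_\mu$ are the only perfect coverings. The translations of $\Li$ permute them, so all of them are periodic.

\point{2. The lattice.} By periodicity, $\Delta$ is comparable to the Euclidean distance, and any curve in $\mathbb R^d$ can be followed at a bounded distance by a path in $\Li$. Hence
\begin{equation}
K:=\sup_u\sum_v2^{-\Delta(u,v)}\in[1,\infty).
\end{equation}
Since $d\geqslant2$, the complement of a finite set has only one infinite component. Adding the finite components to the set turns it into a domain. Applied to large Euclidean balls, this gives domains $V\to\Li$ with $|\partial V|/|V|\to0$.

Moreover, every closed walk is a sum, counting edges modulo $2$, of closed walks of bounded length. Indeed, shrink the walk linearly to a point in small steps, move the intermediate positions of its vertices to nearest sites, and join adjacent nodes of the resulting grid by shortest paths. The walk is the sum of the faces of this grid.

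We fix an integer $r$ larger than this bounded length, the diameters of the supports, and the range of the hard-core exclusion. From now on, a {\it ball} is a $\Delta$-ball of radius $r$.

\point{3. Locality.} We identify a configuration $X$ with the map that sends a site $u$ to the particle $X(u)$ covering it, or to $\emptyset$ if $u$ is empty. The phrase ``$X=X'$ on $A$'' refers to these maps. Thus $X=\cL_\mu$ on the sites of phase $\mu$. The occupation number $\eta_u(X)$ is $1$ if $X(u)=u$, and $0$ otherwise. By the choice of $r$, we have:
\begin{itemize}
\item[(L)] If a map agrees, on each ball, with some configuration, then it is a configuration. The center of the ball has the same phase in both, or no phase in either.
\end{itemize}
For $\Gamma\subset\Li$, let $\Gamma^+:=\{u:\Delta(u,\Gamma)\leqslant2r\}$. Then:
\begin{itemize}
\item[(B)] A ball that meets $\Gamma$ lies in $\Gamma^+$. Any other ball lies in one component of $\Gamma^c$.
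\end{itemize}
We call $\Gamma$ {\it $2r$-connected} if any two of its sites are joined within $\Gamma$ by jumps of length at most $2r$. In this case $\Gamma^+$ is connected.

\begin{lemma}[collars]\label{lem:collar}
If $\Gamma\neq\emptyset$ is $2r$-connected and $U$ is a component of $\Gamma^c$, then $U\cap\Gamma^+$ is nonempty and connected.
\end{lemma}

\begin{proof}
Some site of $U$ is adjacent to $\Gamma$. Let $A$ be a component of $U\cap\Gamma^+$, and mark the edges between $A$ and $\Gamma$. A walk in $\Gamma^+$ enters or leaves $A$ exactly when it uses a marked edge. By (B), a closed walk in a ball uses marked edges an even number of times. By the choice of $r$, so does every closed walk. If there were a site $b\in(U\cap\Gamma^+)\setminus A$, we could walk from $A$ to $b$ inside $\Gamma^+$, using marked edges an odd number of times, and return inside $U$, using none.
\end{proof}

\section{High-fugacity expansion}

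In this section we derive a recursion for the partition function, use it to bound the series order by order, and deduce Theorem~\ref{thm:main}.

\subsection{Removing one site}

For a domain $V$, let $\cA_\nu(V)$ be the finite set of configurations in which every site of $V^c$ has phase $\nu$. We write $z(u)=e^{h_u}/y$, where $h$ is always complex, finitely supported, and such that $\sum_u|h_u|\leqslant1$. Set
\begin{equation}
w_\nu(X):=\prod_uz(u)^{\eta_u(X)-\eta_u(\cL_\nu)},\qquad Z_\nu(V):=\sum_{X\in\cA_\nu(V)}w_\nu(X).
\end{equation}
The weight $w_\nu(X)$ is $y^{k(X)}$ times a factor of modulus at most $e$, where $k(X):=|\cL_\nu\setminus X|-|X\setminus\cL_\nu|$. Since $\cL_\nu$ is a perfect covering, $X$ has exactly $mk(X)$ empty sites. By Lemma~\ref{lem:phase}, $k(X)\geqslant1$ unless $X=\cL_\nu$. Thus $Z_\nu(V)$ is a polynomial in $y$ with constant term $1$.

\begin{definition}[defects]
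Let $V$ be a domain and $x\in\partial V$. A {\it defect at $x$} is a configuration $\gamma\in\cA_\nu(V)$ for which $\Gamma:=D(\gamma)$ is $2r$-connected and contains $x$. The set of these is $\fC_\nu(V,x)$. Given $\gamma$, let $U_0,\dots,U_q$ be the components of $\Gamma^c$, with $U_0\supset V^c$. Let $\mu_j$ be the phase of $\gamma$ on $U_j$, so that $\mu_0=\nu$, and set
\[
V_j:=(V\cap U_j)\setminus\Gamma^+,\qquad H_\gamma:=\Gamma^+\cup U_1\cup\dots\cup U_q,\qquad M_\gamma:=\sum_{v\in H_\gamma}2^{\Delta(v,x)}.
\]
\end{definition}

Note that $V_0=V\setminus H_\gamma$. The set $V\setminus x$ is a domain, because $x$ has a neighbor in $V^c$. So are $V\setminus\Gamma^+$ and all the $V_j$, because $\Gamma^+$ is connected and meets $V^c$ and every $U_j$.

\begin{lemma}[recursion]\label{lem:rec}
The configurations $X\in\cA_\nu(V)\setminus\cA_\nu(V\setminus x)$ correspond bijectively to the choices of $\gamma\in\fC_\nu(V,x)$ and of $X_j\in\cA_{\mu_j}(V_j)$, $0\leqslant j\leqslant q$, through
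\begin{equation}\label{paste}
X=\gamma\ \text{ on }\Gamma^+,\qquad X=X_j\ \text{ on }U_j.
\end{equation}
Furthermore,
\begin{equation}\label{rec}
Z_\nu(V)=Z_\nu(V\setminus x)+\sum_{\gamma\in\fC_\nu(V,x)}w_\nu(\gamma)\prod_{j=0}^qZ_{\mu_j}(V_j),
\end{equation}
and, for each $\gamma$,
\begin{equation}\label{fac}
Z_\nu(V\setminus\Gamma^+)=\prod_{j=0}^qZ_\nu(V_j).
\end{equation}
\end{lemma}

\begin{proof}
We first paste, then cut.

\point{1.} Let $\gamma$ and the $X_j$ be given. The two prescriptions in (\ref{paste}) agree on $U_j\cap\Gamma^+$, where both equal $\cL_{\mu_j}$. By (L) and (B), they define a configuration $X\in\cA_\nu(V)$ with $D(X)=\Gamma\cup\bigcup_jD(X_j)$, which has phase $\mu_j$ on $U_j\cap\Gamma^+$. As $D(X_j)$ avoids $\Gamma^+$, the set $\Gamma$ is the $2r$-connected component of $x$ in $D(X)$. So $X$ determines $\Gamma$ and the $\mu_j$, and then
\begin{equation}\label{cut}
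\gamma=\begin{cases}X&\text{on }\Gamma^+\\ \cL_{\mu_j}&\text{on each }U_j,\end{cases}
\qquad\qquad
X_j=\begin{cases}X&\text{on }U_j\\ \cL_{\mu_j}&\text{on }\Gamma^+\cup U_j^c.\end{cases}
\end{equation}

\point{2.} Conversely, let $X\in\cA_\nu(V)\setminus\cA_\nu(V\setminus x)$. The site $x$ does not have phase $\nu$, but its neighbor in $V^c$ does, so $x\in D(X)$. Let $\Gamma$ be its $2r$-connected component in $D(X)$, and let $U_0\supset V^c,U_1,\dots,U_q$ be the components of $\Gamma^c$. Each $U_j\cap\Gamma^+$ avoids $D(X)$, so it has a single phase $\mu_j$ by Lemmas~\ref{lem:phase} and~\ref{lem:collar}. The neighbor of $x$ shows that $\mu_0=\nu$. The prescriptions in (\ref{cut}) therefore agree where they overlap. By (L) and (B), they define a defect $\gamma$ with $D(\gamma)=\Gamma$ and configurations $X_j\in\cA_{\mu_j}(V_j)$, and these satisfy (\ref{paste}).

\point{3.} At every site, $\eta_u(X)=\eta_u(\gamma)+\sum_j(\eta_u(X_j)-\eta_u(\cL_{\mu_j}))$. Hence $w_\nu(X)=w_\nu(\gamma)\prod_jw_{\mu_j}(X_j)$, which gives (\ref{rec}). If we keep $\Gamma$, but replace $\gamma$ by $\cL_\nu$ and each $\mu_j$ by $\nu$, then (\ref{paste}) and (\ref{cut}) give a bijection between $\cA_\nu(V\setminus\Gamma^+)$ and $\prod_j\cA_\nu(V_j)$. The weights multiply in the same way, which gives (\ref{fac}).
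\end{proof}

\begin{lemma}[size and number of defects]\label{lem:count}
For each $k\geqslant1$, at most $e^{Ck}$ defects $\gamma\in\fC_\nu(V,x)$ have $k(\gamma)=k$. Each of them satisfies $|\Gamma^+|\leqslant Ck$ and $M_\gamma\leqslant e^{Ck}$.
\end{lemma}

\begin{proof}
Every site of $\Gamma^+$ is within distance $3r$ of one of the $mk$ empty sites, so $|\Gamma^+|\leqslant Ck$. By going around a spanning tree, we can trace $\Gamma$ from $x$ in at most $Ck$ jumps of length at most $2r$. This leaves $e^{Ck}$ choices for $\Gamma$. The values of $\gamma$ on $\Gamma$ and the phases of the sites adjacent to $\Gamma$ determine $\gamma$, and there are $e^{Ck}$ choices for those. Finally, a site at distance more than $Ck$ from $x$ can be joined to infinity without meeting $\Gamma^+$, by following the ray that points away from $x$. So $H_\gamma$ lies within distance $Ck$ of $x$, which bounds $M_\gamma$.
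\end{proof}

\subsection{Induction on the order}\label{sec:induction}

We now work with formal power series in $y$. Define
\begin{equation}
L_\nu(V):=\log Z_\nu(V),\qquad g_\nu(V,u):=\frac{\partial L_\nu(V)}{\partial h_u}.
\end{equation}
Neither has a constant term. The series $g_\nu(V,u)$ is the density at $u$ minus $\eta_u(\cL_\nu)$, and it vanishes for $u\notin V$. Since the weights depend only on the ratios $e^{h_u}/y$,
\begin{equation}\label{euler}
y\partial_yL_\nu(V)=-\sum_{u\in V}g_\nu(V,u).
\end{equation}

Let $\epsilon\in(0,1)$, to be chosen below. For $a=\sum_ka_ky^k$ and $0\leqslant N\leqslant\infty$, set
\[
\|a\|_N:=\sum_{k\leqslant N}|a_k|\epsilon^k.
\]
Then $\|ab\|_N\leqslant\|a\|_N\|b\|_N$. If $a$ has no constant term, then in addition
\begin{equation}\label{norm}
\|e^a\|_N\leqslant e^{\|a\|_N},\qquad\|a\|_N\leqslant\|y\partial_ya\|_N,\qquad\|ab\|_{N+1}\leqslant\|a\|_{N+1}\|b\|_N.
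\end{equation}
The statement to be proved by induction is that, for all $\nu$, $h$ and $u$, all domains $V$ and all $x\in\partial V$,
\begin{equation}
\|g_\nu(V,u)-g_\nu(V\setminus x,u)\|_N\leqslant2^{-\Delta(u,x)}.\tag{$*_N$}
\end{equation}
We stress that the constants $C$ depend neither on $N$ nor on $\epsilon$.

\begin{lemma}[changing the domain and the phase]\label{lem:cons}
Assume $(*_N)$ for some $N\leqslant\infty$. Then, for all domains $W\subset V$ and all $\mu,\nu,u,h$,
\begin{align}
\|g_\nu(V,u)-g_\nu(W,u)\|_N&\leqslant\sum_{v\in V\setminus W}2^{-\Delta(u,v)},\qquad\|g_\nu(V,u)\|_N\leqslant K,\label{dens}\\
\|L_\nu(V)-L_\nu(W)\|_N&\leqslant K|V\setminus W|,\label{vol}\\
\|L_\mu(V)-L_\nu(V)\|_N&\leqslant C|\partial V|.\label{flip}
\end{align}
Moreover, there is a series $f$ without constant term, independent of $\nu$ and $V$, such that, at $h=0$,
\begin{equation}\label{bulk}
\big\|y\partial_y\big(L_\nu(V)-|V|f\big)\big\|_N\leqslant C|\partial V|.
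\end{equation}
\end{lemma}

\begin{proof}
We discard all orders above $N$, so that $\|\cdot\|_N$ is a complete norm.

\point{1.} If $W\neq V$, the connected set $W^c$ meets both $V$ and $V^c$, so it contains a site of $\partial V$. We can thus pass from $V$ to $W$ by removing boundary sites one at a time. Adding up $(*_N)$ gives the first bound in (\ref{dens}), and $W=\emptyset$ gives the second. Summing over $u$ and using (\ref{euler}) and (\ref{norm}) gives (\ref{vol}).

\point{2.} By (\ref{dens}), $g_\nu(V,u)$ has a limit $g_\nu(u)$ as $V\to\Li$, and
\begin{equation}\label{limit}
\|g_\nu(u)\|_N\leqslant K,\qquad\|g_\nu(u)-g_\nu(V,u)\|_N\leqslant\sum_{v\notin V}2^{-\Delta(u,v)}.
\end{equation}
A shortest path from $u\in V$ to $v\notin V$ passes through $\partial V$, so the sum of the last bound over $u\in V$ is at most $K^2|\partial V|$.

Now let $h=0$. Then $g_\nu(u)$ is periodic in $u$; call its mean $\bar g_\nu$. Partition $\Li$ into period cells. At most $C|\partial V|$ of them meet both $V$ and $V^c$, so (\ref{euler}) gives
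\begin{equation}\label{mean}
\big\|y\partial_yL_\nu(V)+|V|\bar g_\nu\big\|_N\leqslant C|\partial V|.
\end{equation}
The symmetry $I_\mu$ maps $\cA_1(V)$ onto $\cA_\mu(J_\mu(V))$, where $J_\mu$ is its action on supports, and it preserves $k(X)$. Hence $L_1(V)=L_\mu(J_\mu(V))$. As $J_\mu$ preserves $|V|$ and $|\partial V|$, (\ref{mean}) yields $\|\bar g_\mu-\bar g_1\|_N\leqslant C|\partial V|/|V|$ for every nonempty domain $V$. So $\bar g_\mu=\bar g_1$, and (\ref{bulk}) holds with $y\partial_yf:=-\bar g_1$.

\point{3.} At $h=0$, (\ref{flip}) follows from (\ref{bulk}) and (\ref{norm}). Turning on $h$ changes $L_\nu(V)$ by $\int_0^1\sum_uh_u\,g_\nu(V,u)|_{sh}\,ds$, whose norm is at most $K$. This proves (\ref{flip}) in general, since $|\partial V|\geqslant1$ unless $V$ is empty, in which case both sides vanish.
\end{proof}

The probability of the defect $\gamma\in\fC_\nu(V,x)$ is the series
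\[
P_\gamma:=\frac{w_\nu(\gamma)\prod_{j=0}^qZ_{\mu_j}(V_j)}{Z_\nu(V)}.
\]

\begin{lemma}[the induction]\label{lem:ind}
There is $\epsilon>0$ such that, for every $N\leqslant\infty$, $(*_N)$ holds and, for all $\nu,h,V,x$,
\begin{equation}\label{peierls}
\sum_{\gamma\in\fC_\nu(V,x)}\|P_\gamma\|_N\,M_\gamma\leqslant\frac1{3K}.
\end{equation}
\end{lemma}

\begin{proof}
For $N=0$ both left sides vanish, and the case $N=\infty$ follows from the finite ones. We assume $(*_N)$ and prove both bounds at order $N+1$.

\point{1. Defects are unlikely.} By (\ref{fac}) and $\mu_0=\nu$, we have $P_\gamma=w_\nu(\gamma)e^{S}$ with
\[
S=L_\nu(V\setminus\Gamma^+)-L_\nu(V)+\sum_{j=1}^q\big(L_{\mu_j}(V_j)-L_\nu(V_j)\big).
\]
For $j\geqslant1$ we have $V_j=U_j\setminus\Gamma^+$, so the disjoint sets $\partial V_j$ consist of neighbors of $\Gamma^+$. By (\ref{vol}), (\ref{flip}) and Lemma~\ref{lem:count}, $\|S\|_N\leqslant C|\Gamma^+|\leqslant Ck(\gamma)$. Since $k(\gamma)\geqslant1$, (\ref{norm}) gives
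\[
\|P_\gamma\|_{N+1}\leqslant\|w_\nu(\gamma)\|_{N+1}\,e^{\|S\|_N}\leqslant(e^C\epsilon)^{k(\gamma)}.
\]
Using Lemma~\ref{lem:count} again, we find
\[
\sum_\gamma\|P_\gamma\|_{N+1}M_\gamma\leqslant\sum_{k\geqslant1}(e^C\epsilon)^k.
\]
We choose $\epsilon$, independently of $N$, so that this is at most $1/(3K)$.

\point{2. Defects have a small effect far away.} Differentiate (\ref{rec}) with respect to $h_u$ and divide by $Z_\nu(V)$. Since $Z_\nu(V\setminus x)/Z_\nu(V)=1-\sum_\gamma P_\gamma$, we obtain
\begin{equation}\label{diff}
g_\nu(V,u)-g_\nu(V\setminus x,u)=\sum_\gamma P_\gamma T_\gamma,
\end{equation}
where
\[
T_\gamma:=\eta_u(\gamma)-\eta_u(\cL_\nu)+\sum_{j=0}^qg_{\mu_j}(V_j,u)-g_\nu(V\setminus x,u).
\]
The site $u$ lies in at most one $V_j$, so $\|T_\gamma\|_N\leqslant1+2K\leqslant3K$. We use this when $u\in H_\gamma$. When $u\notin H_\gamma$, we have $T_\gamma=g_\nu(V\setminus H_\gamma,u)-g_\nu(V\setminus x,u)$, and we use (\ref{dens}). In both cases,
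\[
\|T_\gamma\|_N\leqslant3K\sum_{v\in H_\gamma}2^{-\Delta(u,v)}\leqslant3KM_\gamma\,2^{-\Delta(u,x)}.
\]
As $P_\gamma$ has no constant term, the norm $\|\cdot\|_{N+1}$ of (\ref{diff}) is at most $\sum_\gamma\|P_\gamma\|_{N+1}\|T_\gamma\|_N\leqslant2^{-\Delta(u,x)}$.
\end{proof}

\point{Remark:} The maps $J_\mu$ served only to show that $\bar g_\mu=\bar g_1$. Although we do not need it, this remains true if $I_\mu$ merely preserves the hard-core exclusion. Regard $w_\nu(X)$ as a monomial in the variables $\zeta_v=z(v)^{\pm1}$, $v\in X\triangle\cL_\nu$. Its degree is bounded in terms of $k(X)$ by the isoperimetric inequality, because the sites not in phase $\nu$ form a finite set whose boundary lies in $D(X)$. So the monomials of order $y^k$ in $L_\nu(V)$ have bounded degree. They also have bounded diameter, since $Z_\nu(V)$ factorizes when the nonzero variables form two distant groups. To compute $g_\nu(u)$ at order $k$, we may thus set $\zeta_v=0$ outside any sufficiently large finite set $A$. For large $V$, this turns $Z_\nu(V)$ into the sum over all configurations with $X\triangle\cL_\nu\subset A$, in which the supports play no role. Hence $g_\mu(I_\mu(u))=g_1(u)$ at $h=0$.

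\subsection{Convergence and crystallization}

We first restate what has been proved in terms of functions of $y$, and then derive the main theorem.

\begin{theorem}[high-fugacity expansion]\label{thm:exp}
For $|y|\leqslant\epsilon$ and $\sum_u|h_u|\leqslant1$, the partition functions $Z_\nu(V)$ do not vanish. As $V\to\Li$, $\partial_{h_u}\log Z_\nu(V)$ converges, uniformly in $y$ and $h$, to a limit $g_\nu(u)$ with $|g_\nu(u)|\leqslant K|y|/\epsilon$. There is a series $f(y)=\sum_{k\geqslant1}c_ky^k$ with $\sum_kk|c_k|\epsilon^k\leqslant K$ such that, at $h=0$,
\begin{equation}\label{final}
\big|\log Z_\nu(V)-|V|f(y)\big|\leqslant C|\partial V|,\qquad
\Big|\sum_{u\in V}g_\nu(V,u)+|V|\,yf'(y)\Big|\leqslant C|\partial V|.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ind}, Lemma~\ref{lem:cons} applies with $N=\infty$. By (\ref{vol}) with $W=\emptyset$, the series $L_\nu(V)$ converges absolutely for $|y|\leqslant\epsilon$, so $Z_\nu(V)=e^{L_\nu(V)}\neq0$. The rest follows from (\ref{limit}), (\ref{bulk}) and (\ref{euler}), since a series $a$ without constant term satisfies $|a(y)|\leqslant\|a\|_\infty|y|/\epsilon$.
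\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take $y_0:=\epsilon/(2K)$.

\point{1. Boundary conditions.} Given $\Lambda$ and $\nu$, define $V$ by letting $V^c$ be the union of the supports $\sigma_x$ with $x\in\cL_\nu$ and $\Delta(\sigma_x,\Lambda^c)\leqslant1$. This union is connected and contains $\Lambda^c$, so $V$ is a domain. The boundary condition says that these particles are present and surrounded. The phase is then constant on $V^c$, and it equals $\nu$ far from $\Lambda$. Conversely, phase $\nu$ on $V^c$ implies the boundary condition. Thus $\Omega_\nu(\Lambda)=\cA_\nu(V)$ and
\begin{equation}\label{XiZ}
\Xi^{(\nu)}_\Lambda=Z_\nu(V)\prod_{x\in\cL_\nu\cap\Lambda}z(x).
\end{equation}
In particular, the Lee-Yang zeros of $\Xi^{(\nu)}_\Lambda$ satisfy $|z|<1/\epsilon$. The set $V$ contains all sites at distance more than $r$ from $\Lambda^c$. So $V\to\Li$ along with $\Lambda$, and $|\Lambda\setminus V|+|\partial V|\leqslant C|\partial\Lambda|$.

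\point{2. Correlation functions.} For $x_1\in\Lambda$, (\ref{XiZ}) gives
\[
\rho^{(\nu)}_{n,\Lambda}(x_1,\dots,x_n)=\partial_{h_{x_2}}\cdots\partial_{h_{x_n}}\big(\eta_{x_1}(\cL_\nu)+g_\nu(V,x_1)\big)\Big|_{h=0}.
\]
Let $h$ be supported in $\{x_1,\dots,x_n\}$. By Theorem~\ref{thm:exp}, $g_\nu(V,x_1)$ is holomorphic in $(y,h)$ for $|y|<\epsilon$ and $\sum|h_u|<1$, and converges uniformly. By Weierstrass' theorem, its derivatives converge to holomorphic limits. This proves (b) for $\rho_n^{(\nu)}$. We also get
\begin{equation}\label{cryst}
|\rho_1^{(\nu)}(x)-\eta_x(\cL_\nu)|\leqslant K|y|/\epsilon<\tfrac12\qquad\text{for }|y|<y_0,
\end{equation}
which proves (c).

\point{3. Pressure.} Let $\Lambda^-$ be the set of sites at distance more than $3r$ from $\Lambda^c$. Any configuration contained in $\Lambda^-$ becomes an element of $\Omega_\nu(\Lambda)$ when we add the particles of $\cL_\nu$ located within distance $2r$ of $\Lambda^c$. For $z\geqslant1$, therefore,
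\[
(1+z)^{-|\Lambda\setminus\Lambda^-|}\,\Xi_\Lambda\leqslant\Xi_{\Lambda^-}\leqslant\Xi^{(\nu)}_\Lambda\leqslant\Xi_\Lambda,
\]
and $p$ can be computed from $\Xi^{(\nu)}_\Lambda$. Since supports are disjoint, a configuration in $\Lambda$ has at most $|\Lambda|/m+O(|\partial\Lambda|)$ particles, while $|\cL_\nu\cap\Lambda|=|\Lambda|/m+O(|\partial\Lambda|)$. So $\rho_m=1/m$, and (\ref{final}) and (\ref{XiZ}) yield
\begin{equation}\label{prho}
p(z)=\rho_m\log z+f(y),\qquad\rho_m-\rho=yf'(y).
\end{equation}
This completes the proof of (b).

\point{4. Expansion in the density.} At $h=0$, the coefficient of $y$ in $L_\nu(V)$ counts the $X\in\cA_\nu(V)$ with $k(X)=1$. Deleting from $\cL_\nu$ any one particle located in $\Lambda^-$ gives such an $X$. By (\ref{bulk}), it follows that $f'(0)\geqslant\rho_m>0$. By (\ref{prho}) and the inverse function theorem, $y$ is an analytic function of $\rho_m-\rho$ near $0$. Since
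\[
p+\rho_m\log(\rho_m-\rho)=f(y)+\rho_m\log f'(y),
\]
(d) follows from (b).

\point{5. Gibbs states.} Let $0<y<y_0$ and $h=0$. For any domain $V$, let $\mathbb E_V$ be the expectation on $\cA_\nu(V)$ with weights $w_\nu$. By point 2, all cumulants of the occupation numbers converge as $V\to\Li$, hence so do all moments. So $\mathbb E_V$ converges on local functions to a state $\mathbb E$. Membership in $\cA_\nu(V)$ depends only on the particles near $V^c$, so $\mathbb E_V$ satisfies the Dobrushin-Lanford-Ruelle equations in any fixed finite set once $V$ is large. The interaction has finite range, so $\mathbb E$ is a Gibbs state. The limit does not depend on the sequence of domains, so it is invariant under the translations that preserve $\cL_\nu$. The $\cL_\nu$ are distinct by Definition~\ref{def:sliding}, and then the $\tau$ states are distinct by (\ref{cryst}).

\point{6. Extremality.} A Gibbs state is extremal if and only if every tail event has probability $0$ or $1$ \cite[Theorem 7.7]{Ge11}. Let $F$ be a local function with $\mathbb EF=0$ and $|F|\leqslant1$, and let $\delta>0$. Choose a nonempty domain $B$ such that $F$ depends only on the $X(u)$ with $u\in B$, and $|\mathbb E_VF|\leqslant\delta$ for all domains $V\supset B$. Let $B'\supset B$ be a domain. We claim that, for every domain $V\supset B$ and every function $G$ of the $X(u)$, $u\notin B'$, with $|G|\leqslant1$,
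\begin{equation}\label{mix}
|\mathbb E_V(FG)|\leqslant\delta+\sum_{x\in V\setminus B'}2^{-\Delta(x,B)}.
\end{equation}

We use induction on $|V|$. If $V\subset B'$, then $G$ is constant on $\cA_\nu(V)$ and the claim holds. Otherwise the connected set $(B')^c$ contains a site $x\in\partial V$, and we split $\cA_\nu(V)$ as in Lemma~\ref{lem:rec}.
\begin{itemize}
\item Conditionally on $\cA_\nu(V\setminus x)$, the induction hypothesis applies in $V\setminus x$.
\item If $H_\gamma\cap B=\emptyset$, condition on $\gamma,X_1,\dots,X_q$. Then $X$ is fixed on $H_\gamma$ and equals $X_0$ elsewhere, and $X_0$ is distributed according to $\mathbb E_{V_0}$. Since $B\subset V_0\subset V\setminus x$, the induction hypothesis applies in $V_0$.
\item If $H_\gamma$ meets $B$, then $M_\gamma\geqslant2^{\Delta(x,B)}$. By (\ref{peierls}), these defects have total probability at most $2^{-\Delta(x,B)}$.
\end{itemize}
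In the first two cases, the conditional expectation of $FG$ is bounded by the right side of (\ref{mix}) without the term of $x$. The third case contributes at most that term. This proves (\ref{mix}).

Let $V\to\Li$ with $G$ local. We find $|\mathbb E(FG)|\leqslant\delta+\sum_{x\notin B'}2^{-\Delta(x,B)}$. By approximation, this holds for all measurable functions $|G|\leqslant1$ of the occupation numbers outside $B'$, in particular for the indicator of a tail event. Letting $B'\to\Li$ and then $\delta\to0$, we see that a tail event is independent of every local function, and hence of itself. This proves (a).
\end{proof}

\end{document}
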